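\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\oT}{\overline{\mathsf{T}}}
\newcommand{\oF}{\overline{\mathsf{F}}}
\newcommand{\modA}{\operatorname{\mathsf{mod}}A}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\brick}{\operatorname{\mathsf{brick}}}
\newcommand{\sbrick}{\operatorname{\mathsf{sbrick}}}
\newcommand{\wide}{\operatorname{\mathsf{wide}}}
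\newcommand{\swide}{\operatorname{\mathsf{single\mbox{-}wide}}}
\newcommand{\shard}{\operatorname{\mathsf{shard}}}
\newcommand{\shardint}{\operatorname{\mathsf{shard\mbox{-}int}}}
\newcommand{\jirr}{\operatorname{\mathsf{j\mbox{-}irr}}}
\newcommand{\twosilt}{\operatorname{\mathsf{2\mbox{-}silt}}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\simp}{\operatorname{\mathsf{sim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}

\begin{document}
\title{Shards of $g$-fans via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno proved that the shards of the $g$-fan of a $g$-finite algebra are the
semistable regions of its bricks, and related them to join-irreducible torsion
classes, canonical join representations and wide subcategories. We give a short
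proof of these results by elementary convex geometry. The main point is that the
cuts which define shards remove exactly the points where a semistable brick fails
to be stable. Neither $\tau$-tilting reduction nor the theory of semidistributive
lattices is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The two-term silting complexes of a finite dimensional algebra $A$ determine a fan
$\Sigma(A)$ in $V:=K_0(\proj A)_\R$, called the $g$-fan. If $A$ is $g$-finite, this
fan is complete, and its set $\C(A)$ of chambers is in bijection with the lattice
of torsion classes \cite{AIR,DIJ}. Mizuno \cite{M} carried Reading's construction
of shards \cite{Re} over from hyperplane arrangements to $\Sigma(A)$, and used it to
recover bricks, semibricks and wide subcategories from the fan.

We give a simpler proof of his main results \cite[Theorems 1.2--1.4]{M}, which are
summarized in \cite[Theorem 1.1]{M}. Throughout, $A$ is a $g$-finite algebra over an
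arbitrary field $k$. The central statement concerns the region
$\Theta(B)\subset V$ on which a module $B$ is semistable in the sense of King.

\begin{thm}[Theorem \ref{main}]\label{intro1}
The semistable region of each brick is a shard, and
$\Theta:\brick A\to\shard A$ is a bijection.
\end{thm}

For preprojective algebras of Dynkin type this is due to Thomas \cite{T}; see
\cite{DST} for preprojective algebras of infinite type. The proof in \cite{M} first
matches shards with join-irreducible chambers, using $\tau$-tilting reduction
\cite{J} to ranks two and three. It then passes to bricks by \cite{DIRRT,BCZ}, and
follows a brick from wall to wall using \cite{AP,BST,Y}.

We work directly with the set $\Theta^\circ(B)$ on which $B$ is \emph{stable}.
There are two steps.
\begin{itemize}
\item Points chosen in suitable chambers realize every pattern of signs on a given
semibrick. Hence the classes of its members are linearly independent, and a convex
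combination of these points makes all its members stable (Proposition \ref{signs}).
\item Near a point $\theta$, the largest chamber containing $\theta$ is defined by
the inequalities $\eta(S)\ge0$, where $S$ is $\theta$-stable. The smallest one is
defined by the opposite inequalities (Proposition \ref{local}).
\end{itemize}
It follows that the part of $\Theta(B)$ surviving the cuts is exactly
$\Theta^\circ(B)$. This set is nonempty, convex and open in its hyperplane, so it is
one connected component, and Theorem \ref{intro1} follows. The statement about
join-irreducible chambers now comes afterwards, as a consequence.

\begin{thm}[Theorem \ref{join}]\label{intro2}
Each shard $\Sigma$ has a least upper chamber $J(\Sigma)$. The following diagram
commutes, and opposite arrows are mutually inverse bijections.
\[
\xymatrix@C=80pt@R=28pt{
\jirr\C(A)\ar@<.6ex>[r]^{\Sigma(-)}\ar@<.6ex>[d]^{B(-)}
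&\shard A\ar@<.6ex>[l]^{J(-)}\ar@<.6ex>[d]^{\W(-)}\\
\brick A\ar@<.6ex>[u]^{\T(-)}\ar@<.6ex>[r]^{\Filt}
&\swide A\ar@<.6ex>[u]^{\Theta(-)}\ar@<.6ex>[l]^{\simp}}
\]
\end{thm}

The same two steps also describe all intersections of shards.

\begin{thm}[Theorems \ref{join} and \ref{intersections}]\label{intro3}\leavevmode
\begin{itemize}
\item[(1)] The canonical join representation of a chamber $R$ is
$R=\bigvee J(\Sigma)$, the join being taken over the lower shards $\Sigma$ of $R$.
\item[(2)] The maps $\Theta$ and $\W$ are mutually inverse anti-isomorphisms between
the posets $\wide A$ and $\shardint A$.
\item[(3)] The following diagram commutes, and opposite arrows are mutually inverse
bijections.
\[
\xymatrix@C=80pt@R=28pt{
\C(A)\ar@<.6ex>[r]^{\bigcap\Sigma(-)}\ar@<.6ex>[d]^{\{B(-)\}}
&\shardint A\ar@<.6ex>[l]^{\bigvee J(-)}\ar@<.6ex>[d]^{\W(-)}\\
\sbrick A\ar@<.6ex>[u]^{\bigvee\T(-)}\ar@<.6ex>[r]^{\Filt}
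&\wide A\ar@<.6ex>[u]^{\Theta(-)}\ar@<.6ex>[l]^{\simp}}
\]
\end{itemize}
\end{thm}

The only input from silting theory is Theorem \ref{fan}. We also quote the
elementary Propositions \ref{ringel} and \ref{king}. Everything else is proved
here, although several intermediate statements are known. The description of
chambers in Lemma \ref{chamber} is due to Asai \cite[Proposition 3.11]{A2}, building
on \cite{BST,Y}; the resulting intervals of chambers are studied in \cite{H}. The
conclusions of Proposition \ref{signs} can be extracted from \cite{A1,BST,Y}. The
number of stable modules in Proposition \ref{local} was found in \cite{BST}, and the
geometry near a cone of $\Sigma(A)$ is analyzed by reduction in
\cite[Section 4]{A2}; see also \cite{A3}. The link between stability and the interior
of $\Theta(B)$ appears in \cite[Lemma 2.7]{A2}. Lemma \ref{generate} is contained in
\cite{MS,A1,BCZ,DIRRT}, and its proof uses standard ideas from \cite{DIJ,A1}. Our
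contribution is the direct proof of the two steps above and their use to identify
the cuts.

\section{Preliminaries}

This section fixes notation and describes the chambers of the $g$-fan by
inequalities.

\subsection{Finite lattices}
We write $x\gtrdot y$ if $x$ covers $y$. An element of a finite lattice is
\emph{join-irreducible} if it covers exactly one element; equivalently, it is not
the minimum and is not a join of two smaller elements. We write $\jirr$ for the set
of such elements. An expression $x=\bigvee C$ is the \emph{canonical join
representation} of $x$ if no proper subset of $C$ has join $x$ and, in any other
such expression $x=\bigvee D$, each element of $C$ lies below an element of $D$.

\subsection{Torsion classes, semibricks and stability}
Modules are finite dimensional right $A$-modules, taken up to isomorphism. The
torsion classes of $\modA$ form a lattice $\tors A$ under inclusion. For a class
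$\X$ of modules, put $\X^\perp:=\{Y\mid\Hom_A(\X,Y)=0\}$. Let $\T(\X)$ be the
smallest torsion class containing $\X$, so that $\T(\X)^\perp=\X^\perp$. Let
$\Filt\X$ consist of the modules having a finite filtration with factors in $\X$.

A \emph{brick} is a module whose endomorphism ring is a division ring. A
\emph{semibrick} is a set of bricks with no nonzero maps between distinct members.
A subcategory is \emph{wide} if it is closed under kernels, cokernels and
extensions. The corresponding sets are $\brick A$, $\sbrick A$ and $\wide A$. We
write $\simp\W$ for the set of simple objects of $\W\in\wide A$, and $\swide A$ for
the set of wide subcategories having exactly one simple object.

\begin{prop}[\cite{Ri}]\label{ringel}
The maps $\Filt$ and $\simp$ are mutually inverse bijections between $\sbrick A$
and $\wide A$.
\end{prop}

\begin{lemm}\label{bricks}
Let $\sS$ be a semibrick and $B\in\sS$.
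\begin{itemize}
\item[(1)] Every proper submodule of $B$ lies in $\sS^\perp$.
\item[(2)] The only brick in $\Filt B$ is $B$.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Every nonzero map from a member of $\sS$ to $B$ is invertible.
(2) A brick $X\in\Filt B$ has a nonzero endomorphism
$X\twoheadrightarrow B\hookrightarrow X$, which must be invertible.
\end{proof}

Let $n$ be the number of simple modules. The Euler form, given by
$[P](X)=\dim_k\Hom_A(P,X)$ for projective $P$, identifies $V\cong\R^n$ with the dual
of $K_0(\modA)_\R$. For $X\ne0$, let $H_X$ be the hyperplane
$\{\theta\in V\mid\theta(X)=0\}$.

\begin{defi}
Let $\theta\in V$. A module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and
$\theta(Y)\le0$ for all submodules $Y$. It is \emph{$\theta$-stable} if moreover
$X\ne0$ and $\theta(Y)<0$ for $0\ne Y\subsetneq X$. Let $\W(\theta)$ be the category
of $\theta$-semistable modules, and $\sS_\theta$ the set of $\theta$-stable modules.
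For $\Gamma\subset V$ and a class $\X$ of modules, put
\[
\W(\Gamma):=\bigcap_{\theta\in\Gamma}\W(\theta),\qquad
\Theta(\X):=\{\theta\in V\mid\X\subset\W(\theta)\}.
\]
We also put
\begin{align*}
\oT_\theta&:=\{X\mid\theta(Y)\ge0\text{ for all quotients $Y$ of $X$}\},\\
\oF_\theta&:=\{X\mid\theta(Y)\le0\text{ for all submodules $Y$ of $X$}\},
\end{align*}
and define $\T_\theta\subset\oT_\theta$ and $\F_\theta\subset\oF_\theta$ by
requiring strict inequalities for $Y\ne0$.
\end{defi}

\begin{prop}[{\cite{Ki}, \cite[Proposition 3.1]{BKT}}]\label{king}
Both $(\oT_\theta,\F_\theta)$ and $(\T_\theta,\oF_\theta)$ are torsion pairs. The
category $\W(\theta)=\oT_\theta\cap\oF_\theta$ is wide, with set of simple objects
$\sS_\theta$.
\end{prop}

In particular, $\sS_\theta$ is a semibrick and $\W(\theta)=\Filt\sS_\theta$.

\subsection{$g$-fans}
A complex $U$ of finitely generated projective modules, concentrated in degrees
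$-1$ and $0$, is \emph{two-term presilting} if $\Hom(U,U[1])=0$ in the derived
category. It is \emph{silting} if it has $n$ non-isomorphic indecomposable summands.
The basic two-term silting complexes form a poset $\twosilt A$, with $T\ge T'$ if
$\Hom(T,T'[1])=0$. Our standing assumption that $A$ is \emph{$g$-finite} means that
this poset is finite.

Let $C(U)\subset V$ be the cone spanned by the classes of the indecomposable
summands of $U$. These cones form the \emph{$g$-fan} $\Sigma(A)$. The
\emph{chambers} are the cones $C(T)$ with $T\in\twosilt A$.

\begin{thm}[\cite{AIR,DIJ}; see also {\cite[Proposition 4.2]{AHIKM}}]\label{fan}
\leavevmode
\begin{itemize}
\item[(1)] $\Sigma(A)$ is a finite complete simplicial fan, and $T\mapsto C(T)$ is a
bijection from $\twosilt A$ to its set $\C(A)$ of $n$-dimensional cones.
\item[(2)] The map $T\mapsto\T:=\Fac H^0(T)$ is a poset isomorphism
$\twosilt A\to\tors A$, where $\Fac M$ consists of the quotients of finite direct
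sums of copies of $M$. Moreover,
\[
\T=\{X\mid\Hom(T,X[1])=0\},\qquad \T^\perp=\{X\mid\Hom(T,X)=0\}.
\]
\item[(3)] If $T\gtrdot T'$, then $C(T)$ and $C(T')$ have a common facet.
\end{itemize}
\end{thm}

We write $C_\T$ for the chamber corresponding to $\T\in\tors A$, and identify the
lattices $\C(A)$ and $\tors A$ in this way. The relative interior of a cone $L$ is
denoted by $L^\circ$.

\begin{lemm}\label{chamber}
Let $\T\in\tors A$ and $\theta\in V$.
\begin{itemize}
\item[(1)] If $\theta\in C_\T^\circ$, then $\theta$ is positive on the nonzero
modules in $\T$ and negative on the nonzero modules in $\T^\perp$.
\item[(2)] We have
\[
\theta\in C_\T
\iff\theta\ge0\text{ on }\T\text{ and }\theta\le0\text{ on }\T^\perp
\iff\T_\theta\subset\T\subset\oT_\theta.
\]
\end{itemize}
\end{lemm}

\begin{proof}
(1) Let $T=\bigoplus T_i$ be the corresponding silting complex. Then
$\theta=\sum a_i[T_i]$ with all $a_i>0$, and
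$[T_i](X)=\dim_k\Hom(T_i,X)-\dim_k\Hom(T_i,X[1])$. Apply Theorem \ref{fan}(2) and
$\T\cap\T^\perp=0$.

(2) The middle condition says that $\T\subset\oT_\theta$ and
$\T^\perp\subset\oF_\theta$, so it is equivalent to the last one. It defines a
closed convex set $D$, which contains $C_\T$ by (1). If $D\ne C_\T$, then
$D\setminus C_\T$ has nonempty interior, so it meets $C_\U^\circ$ for some
$\U\ne\T$. By (1), $\T\cap\U^\perp=0=\U\cap\T^\perp$. This gives $\T=\U$, a
contradiction.
\end{proof}

Thus the chambers containing $\theta$ form an interval, with maximum and minimum
\[
C_\theta^+:=C_{\oT_\theta},\qquad C_\theta^-:=C_{\T_\theta}.
\]
If $L\in\Sigma(A)$ and $\theta\in L^\circ$, these are the chambers containing $L$.
So $\oT_\theta$ and $\T_\theta$ depend only on $L$, and therefore
\begin{equation}\label{constant}
\text{$\W(\theta)$ and $\sS_\theta$ are constant on $L^\circ$ for each
$L\in\Sigma(A)$.}
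\end{equation}

\section{Shards}

We now recall the definition of shards from \cite[Section 3]{M} and translate its
cutting rule into a statement about stability. Cones of $\Sigma(A)$ of dimension
$n-1$ are called \emph{small walls}, and those of dimension $n-2$ are called
\emph{ridges}.

\begin{defi}\leavevmode
\begin{itemize}
\item[(1)] Two small walls are \emph{adjacent} if they span the same hyperplane and
intersect in a ridge. A \emph{plate} is the union of the small walls in one class of
the equivalence relation generated by adjacency.
\item[(2)] A plate $P$ is \emph{cut} along a ridge $L\subset P$ if neither the
maximum nor the minimum chamber containing $L$ has a facet in $P$. Let $Z_P$ be the
union of these ridges.
\item[(3)] A \emph{shard} is the closure of a connected component of
$P\setminus Z_P$ for some plate $P$. The set of shards is $\shard A$.
\end{itemize}
\end{defi}

In \cite{M}, the cut in (2) is said to be made by a small wall, namely a facet
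through $L$ of one of the two chambers. Such a facet meets $P$ exactly in $L$, so
the set removed is the same.

The first step of the proof concerns an arbitrary semibrick.

\begin{prop}\label{signs}
Let $\sS$ be a semibrick.
\begin{itemize}
\item[(1)] The classes $[B]$, $B\in\sS$, are linearly independent in
$K_0(\modA)_\R$.
\item[(2)] If $\oT_\eta=\T(\sS)$, then $\sS_\eta\subset\sS$.
\item[(3)] There is $\theta\in V$ with $\oT_\theta=\T(\sS)$ and $\sS_\theta=\sS$.
\end{itemize}
\end{prop}

\begin{proof}
The torsion classes $\T(B)$, $B\in\sS$, are distinct, so $\sS$ is finite.

(1) For each $I\subset\sS$, choose $\theta_I\in C_{\T(I)}^\circ$. The class
$I^\perp$ contains $\sS\setminus I$ and $\sS^\perp$. By Lemma \ref{chamber}(1),
$\theta_I$ is therefore positive on $I$, negative on $\sS\setminus I$, and negative
on the nonzero modules in $\sS^\perp$. Given $0\ne c\in\R^\sS$, take
$I=\{B\mid c_B>0\}$. Then
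\begin{equation}\label{positive}
\sum_{B\in\sS}c_B\,\theta_I(B)>0.
\end{equation}
In particular $\sum c_B[B]\ne0$.

(2) Let $X\in\sS_\eta$. Since $0\ne X\in\T(\sS)$, there is a nonzero map $f:B\to X$
with $B\in\sS$. By Lemma \ref{bricks}(1), $\Ker f\in\sS^\perp=\F_\eta$. Hence both
terms on the right of
\[
0\le\eta(B)=\eta(\Ker f)+\eta(\Image f)
\]
are nonpositive, and both vanish. This forces $\Ker f=0$ and $\Image f=X$.

(3) By \eqref{positive}, no linear form on $\R^\sS$ is negative at all the points
$(\theta_I(B))_{B\in\sS}$. So the origin lies in their convex hull. The
corresponding convex combination $\theta$ of the $\theta_I$ vanishes on $\sS$ and is
negative on the nonzero modules in $\sS^\perp$. By Lemma \ref{bricks}(1),
$\sS\subset\sS_\theta$, so $\T(\sS)\subset\oT_\theta$. The inclusion
$\sS^\perp\subset\F_\theta$ gives $\oT_\theta\subset\T(\sS)$. Now (2) shows that
$\sS_\theta=\sS$.
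\end{proof}

The second step determines the two extreme chambers near a point.

\begin{prop}\label{local}
Let $L\in\Sigma(A)$ and $\theta\in L^\circ$. For all $\eta$ near $\theta$, and for
either choice of sign,
\[
\eta\in C_\theta^\pm\iff\pm\eta(S)\ge0\text{ for all }S\in\sS_\theta.
\]
The facets of $C_\theta^\pm$ containing $\theta$ are the cones
$C_\theta^\pm\cap H_S$ with $S\in\sS_\theta$, and $|\sS_\theta|=n-\dim L$.
\end{prop}

\begin{proof}
The chambers are closed and finite in number, so any $\eta$ near $\theta$ lies in a
chamber $C_\T$ containing $\theta$. Then $\T_\theta\subset\T$ and
$\F_\theta\subset\T^\perp$. By Lemma \ref{chamber}(2), $\eta\ge0$ on $\T_\theta$ and
$\eta\le0$ on $\F_\theta$. By the same lemma, $\eta\in C_\theta^+$ if and only if
$\eta\ge0$ on $\oT_\theta$.

Every module in $\oT_\theta$ has a submodule in $\T_\theta$ with quotient in
$\oT_\theta\cap\oF_\theta=\Filt\sS_\theta$. So the last condition holds if and only
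if $\eta\ge0$ on $\sS_\theta$. Dually, every module in $\oF_\theta$ has a submodule
in $\Filt\sS_\theta$ with quotient in $\F_\theta$, which gives the statement for
$C_\theta^-$.

The forms $\eta\mapsto\eta(S)$ vanish at $\theta$ and are linearly independent by
Proposition \ref{signs}(1). Hence they define the facets of $C_\theta^\pm$ through
$\theta$, and the smallest face through $\theta$, which is $L$, has codimension
$|\sS_\theta|$.
\end{proof}

\begin{cor}\label{cut}
Let $B$ be a $\theta$-semistable brick. Then $B$ is $\theta$-stable if and only if
$C_\theta^+$ or $C_\theta^-$ has a facet in $H_B$.
\end{cor}

\begin{proof}
The forward implication is part of Proposition \ref{local}. Conversely, a facet of
$C_\theta^\pm$ lying in $H_B$ equals $C_\theta^\pm\cap H_B$, so it contains $\theta$.
Thus $H_B=H_S$ for some $S\in\sS_\theta$, that is, $[B]\in\R[S]$. Since
$B\in\Filt\sS_\theta$, linear independence gives $B\in\Filt S$. Hence $B\cong S$ by
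Lemma \ref{bricks}(2).
\end{proof}

\begin{exam}
For $n=2$ the only ridge is the origin, where the stable modules are the two simple
modules. Their lines are the two uncut plates, and every other plate is cut at the
origin.
\end{exam}

\section{Shards and semistable regions}

We first prove Theorem \ref{intro1}, and then derive the lattice-theoretic
properties of shards.

\begin{thm}\label{main}
The map $\Theta:\brick A\to\shard A$ is well defined and bijective. Each small wall
$F$ lies in exactly one shard, namely $\Theta(B)$ for the unique module $B$ that is
stable on $F^\circ$.
\end{thm}

\begin{proof}
Let $B$ be a brick, and let $\Theta^\circ(B)$ be the set where it is stable. The
submodules of $B$ have only finitely many classes. So $\Theta(B)$ is defined in
$H_B$ by finitely many linear inequalities, and $\Theta^\circ(B)$ by the
corresponding strict ones. By Proposition \ref{signs}(3),
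$\Theta^\circ(B)\ne\emptyset$. Hence $\Theta(B)$ is a polyhedral cone of dimension
$n-1$ with relative interior $\Theta^\circ(B)$.

By \eqref{constant}, $\Theta(B)$ is a union of small walls, and its relative boundary
is a union of ridges. A generic segment between two of these small walls stays in
$\Theta(B)$ and avoids all cones of dimension less than $n-2$, so it passes through
a sequence of adjacent small walls. Thus all of them belong to one plate $P$. We
claim that
\begin{equation}\label{survive}
\Theta(B)\setminus Z_P=\Theta^\circ(B).
\end{equation}

Let $L\subset\Theta(B)$ be a ridge and $\theta\in L^\circ$. A facet of $C_\theta^\pm$
lying in $H_B$ contains $L$, so it is equal or adjacent to a small wall of $P$, and
therefore lies in $P$. By Corollary \ref{cut}, $P$ is cut along $L$ if and only if
$\theta\notin\Theta^\circ(B)$. In particular, the boundary of $\Theta(B)$ lies in
$Z_P$. On the other hand, if a ridge $L\subset P$ meets the open subset
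$\Theta^\circ(B)$ of $H_B$, then so does $L^\circ$. In that case
$L^\circ\subset\Theta^\circ(B)$ by \eqref{constant}, and $P$ is not cut along $L$.
This proves \eqref{survive}.

The set $\Theta^\circ(B)$ is convex and open in $H_B$, and by \eqref{survive} it is
closed in $P\setminus Z_P$. So it is a connected component of $P\setminus Z_P$, and
its closure $\Theta(B)$ is a shard.

Now let $F$ be a small wall. By Proposition \ref{local} and \eqref{constant},
exactly one module $B$ is stable on $F^\circ$, and $F\subset\Theta(B)$. If
$F\subset\Theta(B')$ for a brick $B'$, then $F^\circ\subset\Theta^\circ(B')$, so
$B'\cong B$. Hence $\Theta$ is injective. Finally, let $P$ be any plate and
$\theta\in P\setminus Z_P$. Choose a small wall $F$ of $P$ containing $\theta$, and a
brick $B$ with $F\subset\Theta(B)$. The plate attached to $B$ above is then $P$, so
$\theta\in\Theta^\circ(B)$ by \eqref{survive}. Hence every component of
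$P\setminus Z_P$ is of this form, and $\Theta$ is surjective.
\end{proof}

To bring in the lattice structure, we parametrize torsion classes by semibricks.

\begin{lemm}\label{generate}
The map $\sS\mapsto\T(\sS)$ is a bijection $\sbrick A\to\tors A$, and
$\T(\sS)=\bigvee_{B\in\sS}\T(B)$ is the canonical join representation. In
particular, $\T(\sS)$ is join-irreducible if and only if $|\sS|=1$.
\end{lemm}

\begin{proof}
Injectivity follows from Proposition \ref{signs}(2) and (3). By Theorem
\ref{fan}(2), any torsion class has the form $\T(M)$ for a module $M$; choose $M$ of
least dimension. If $f$ is a nilpotent endomorphism of $M$, then $M$ is filtered by
the quotients $f^iM/f^{i+1}M$ of $M/fM$. So $\T(M/fM)=\T(M)$, and $f=0$ by
minimality. Hence the indecomposable summands of $M$ form a semibrick, which
generates $\T(M)$.

By injectivity, no term of $\bigvee_{B\in\sS}\T(B)$ can be omitted. Suppose that
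$\T(\sS)=\bigvee_j\U_j$, and let $B\in\sS$. Since
$B\notin\T(\sS)^\perp=\bigcap_j\U_j^\perp$, there is a nonzero map $X\to B$ with $X$
in some $\U_j$. Its image lies in $\T(\sS)$, so it equals $B$ by Lemma
\ref{bricks}(1). Thus $\T(B)\subset\U_j$.
\end{proof}

\begin{defi}\leavevmode
\begin{itemize}
\item[(1)] A chamber $R$ is an \emph{upper chamber} of a shard $\Sigma$, and
$\Sigma$ is a \emph{lower shard} of $R$, if $R$ has a facet in $\Sigma$ and lies on
the same side of the span of $\Sigma$ as $C(A)$.
\item[(2)] Let $R=C_\T\gtrdot R'=C_\U$. We write $\Sigma(R\gtrdot R')$ for the shard
containing $R\cap R'$, and $B(R\gtrdot R')$ for the unique brick in
$\T\cap\U^\perp$. This is the brick label of \cite{DIRRT}; its existence and
uniqueness are reproved below. If $R$ is join-irreducible, we abbreviate these to
$\Sigma(R)$ and $B(R)$.
\end{itemize}
\end{defi}

\begin{prop}\label{lower}
Let $\sS$ be a semibrick and $R=C_{\T(\sS)}$. The lower shards of $R$ are the
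$\Theta(B)$ with $B\in\sS$. Moreover,
\[
\{B(R\gtrdot R')\mid R\gtrdot R'\}=\sS,\qquad
\Sigma(R\gtrdot R')=\Theta(B(R\gtrdot R')).
\]
\end{prop}

\begin{proof}
Let $F$ be a small wall, $\eta\in F^\circ$ and $\sS_\eta=\{B\}$. The two chambers
containing $F$ form an interval, so they are $C_\eta^+\gtrdot C_\eta^-$. Every cover
arises in this way by Theorem \ref{fan}(3). The shard of this cover is $\Theta(B)$.
Its label is $B$, the only brick in $\oT_\eta\cap\T_\eta^\perp=\Filt B$. Since
$[A](B)>0$, Proposition \ref{local} shows that $C_\eta^+$ is the chamber on the side
of $C(A)$. Hence the lower shards of $R$ are exactly the shards
$\Sigma(R\gtrdot R')$, and it remains to determine them.

If $R=C_\eta^+$ with $\eta$ as above, then $B\in\sS$ by Proposition \ref{signs}(2).
Conversely, let $B\in\sS$, and take $\theta$ as in Proposition \ref{signs}(3). By
Proposition \ref{local}, $R=C_\theta^+$ lies on the positive side of $H_B$ and has
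the facet $F=R\cap H_B$ through $\theta$. The brick $B$ remains stable at the points
of $F^\circ$ near $\theta$. So $F\subset\Theta(B)$, and $\Theta(B)$ is a lower shard
of $R$.
\end{proof}

\begin{thm}\label{join}\leavevmode
\begin{itemize}
\item[(1)] For each brick $B$, the shard $\Theta(B)$ has a least upper chamber,
namely $J(\Theta(B))=C_{\T(B)}$.
\item[(2)] Each chamber $R$ has the canonical join representation
$R=\bigvee J(\Sigma)$, where $\Sigma$ ranges over its lower shards.
\item[(3)] The diagram in Theorem \ref{intro2} commutes, and opposite arrows are
mutually inverse.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{generate} and Proposition \ref{lower}, the upper chambers of
$\Theta(B)$ are the $C_{\T(\sS)}$ with $B\in\sS$. This gives (1). With (1), the same
two results give (2).

(3) The four corners are parametrized bijectively by bricks $B$, through
\[
C_{\T(B)},\qquad\Theta(B),\qquad B,\qquad\Filt B;
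\]
see Lemma \ref{generate}, Theorem \ref{main} and Proposition \ref{ringel}. It
suffices to check that each arrow preserves the parameter. For $\T(-)$, $\Filt$ and
$\simp$ this is clear. For $J(-)$ it is (1), and for $\Sigma(-)$ and $B(-)$ it is
Proposition \ref{lower}. Since each $\W(\theta)$ is closed under extensions,
$\Theta(\Filt B)=\Theta(B)$. Finally, $\Theta(B)$ contains a point $\theta$ with
$\sS_\theta=\{B\}$, so $\Filt B\subset\W(\Theta(B))\subset\W(\theta)=\Filt B$.
\end{proof}

\section{Shard intersections}

It remains to pass from single shards to their intersections.

\begin{defi}
Let $\shardint A$ be the set of intersections of families of shards, ordered by
inclusion, the empty family giving $V$. For $R\in\C(A)$, $\Gamma\in\shardint A$ and
$\sS\in\sbrick A$, put
\begin{align*}
\textstyle\bigcap\Sigma(R)&:=\bigcap_{R\gtrdot R'}\Sigma(R\gtrdot R'),&
\{B(R)\}&:=\{B(R\gtrdot R')\mid R\gtrdot R'\},\\
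\textstyle\bigvee J(\Gamma)&:=\bigvee_{\Sigma\supset\Gamma}J(\Sigma),&
\textstyle\bigvee\T(\sS)&:=\bigvee_{B\in\sS}C_{\T(B)}.
\end{align*}
\end{defi}

\begin{thm}\label{intersections}\leavevmode
\begin{itemize}
\item[(1)] The maps $\Theta:\wide A\to\shardint A$ and $\W:\shardint A\to\wide A$
are mutually inverse anti-isomorphisms.
\item[(2)] The diagram in Theorem \ref{intro3}(3) commutes, and opposite arrows are
mutually inverse.
\end{itemize}
\end{thm}

\begin{proof}
(1) Both maps reverse inclusions, and $\W(\Gamma)$ is wide, being an intersection of
wide subcategories. Write a given wide subcategory as $\Filt\sS$ for a semibrick
$\sS$. Then $\Theta(\Filt\sS)=\Theta(\sS)=\bigcap_{B\in\sS}\Theta(B)$ is a shard
intersection. By Proposition \ref{signs}(3), it contains a point $\theta$ with
$\sS_\theta=\sS$. Hence
\[
\Filt\sS\subset\W(\Theta(\sS))\subset\W(\theta)=\Filt\sS.
\]
Conversely, by Theorem \ref{main}, a shard intersection has the form
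$\Gamma=\Theta(\X)$ for a set $\X$ of bricks. Since $\X\subset\W(\Gamma)$, we get
$\Gamma\subset\Theta(\W(\Gamma))\subset\Theta(\X)=\Gamma$.

(2) By Lemma \ref{generate}, Proposition \ref{ringel} and (1), the four corners are
parametrized bijectively by semibricks $\sS$, through
\[
C_{\T(\sS)},\qquad\Theta(\sS),\qquad\sS,\qquad\Filt\sS.
\]
These results and Proposition \ref{lower} show that every arrow other than
$\bigvee J(-)$ preserves the parameter. For this last arrow, a shard $\Theta(X)$
contains $\Theta(\sS)$ if and only if the brick $X$ lies in
$\W(\Theta(\sS))=\Filt\sS$. These bricks include the members of $\sS$ and belong to
$\T(\sS)$. By Theorem \ref{join}(1), the join of the chambers
$J(\Theta(X))=C_{\T(X)}$ is therefore $C_{\T(\sS)}$.
\end{proof}

\begin{thebibliography}{DIRRT}

\bibitem[AIR]{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

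\bibitem[AHIKM]{AHIKM} T. Aoki, A. Higashitani, O. Iyama, R. Kase, Y. Mizuno,
\emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

\bibitem[A1]{A1} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN 2020, no. 16,
4993--5054.

\bibitem[A2]{A2} S. Asai, \emph{The wall-chamber structures of the real Grothendieck
groups}, Adv. Math. 381 (2021), 107615.

\bibitem[A3]{A3} S. Asai, \emph{The interval neighborhoods in the real Grothendieck
groups}, arXiv:2604.17962.

\bibitem[AP]{AP} S. Asai, C. Pfeifer, \emph{Wide subcategories and lattices of
torsion classes}, Algebr. Represent. Theory 25 (2022), 1611--1629.

\bibitem[BCZ]{BCZ} E. Barnard, A. Carroll, S. Zhu, \emph{Minimal inclusions of
torsion classes}, Algebr. Comb. 2 (2019), 879--901.

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer, P. Tingley, \emph{Affine
Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. 120 (2014),
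113--205.

\bibitem[BST]{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber
structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

\bibitem[DST]{DST} W. Dana, D. E. Speyer, H. Thomas, \emph{Shard modules},
arXiv:2303.16332.

\bibitem[DIJ]{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite
algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN 2019, no. 3, 852--892.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas,
\emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory}, Trans. Amer.
Math. Soc. Ser. B 10 (2023), 542--612.

\bibitem[H]{H} E. J. Hanson, \emph{A facial order for torsion classes},
arXiv:2305.06031.

\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion
pairs}, Int. Math. Res. Not. IMRN 2015, no. 16, 7190--7237.

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite dimensional
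algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[MS]{MS} F. Marks, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide
subcategories and localisations}, Bull. Lond. Math. Soc. 49 (2017), 405--416.

\bibitem[M]{M} Y. Mizuno, \emph{Shard theory for $g$-fans}, arXiv:2212.10745.

\bibitem[Re]{Re} N. Reading, \emph{Noncrossing partitions and the shard intersection
order}, J. Algebraic Combin. 33 (2011), 483--530.

\bibitem[Ri]{Ri} C. M. Ringel, \emph{Representations of $K$-species and bimodules},
J. Algebra 41 (1976), 269--302.

\bibitem[T]{T} H. Thomas, \emph{Stability, shards, and preprojective algebras},
arXiv:1706.00164.

\bibitem[Y]{Y} T. Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. 23
(2018), 35--47.

\end{thebibliography}
\end{document}
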